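\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\Sym{\mathrm{Sym}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\dR{\mathrm{dR}}
\def\CE{\mathrm{CE}}
\def\g{\mathfrak{g}}
\def\FFF{\mathfrak{F}}
\def\OO{\mathcal{O}}
\def\HH{\mathsf{H}}
\def\sk{\vspace{2mm}}

\title{An elementary proof of the non-existence of M{\o}ller maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Benini, Grant-Stuart, Musante and Schenkel proved that the free and the interacting BV observables of a classical gauge theory cannot be related by a M{\o}ller map when the background has a non-Abelian infinitesimal stabilizer. Their proof uses deformation retracts and homological perturbation theory. This work gives a direct proof, which consists of evaluating a single equation on two ghosts. It treats finite-dimensional systems and field theories at once, and it removes the hypothesis that a continuous deformation retract exists. As a consequence, non-Abelian Chern-Simons and Yang-Mills theories around the trivial background admit no M{\o}ller map on any spacetime, including those with non-compact Cauchy surfaces.
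\end{abstract}

\paragraph*{Keywords:} M{\o}ller maps, gauge theory, BV formalism, $L_\infty$-algebras

\paragraph*{MSC 2020:} 70Sxx, 81Txx, 55Uxx

\tableofcontents


\section{\label{sec:intro}Introduction and summary}
A M{\o}ller map expresses the observables of an interacting theory in terms of those of a free one. In the classical BV formalism, both kinds of observables are elements of the same space of formal power series in a coupling constant $\lambda$. What distinguishes them is the differential, which is $\delta_0$ for the free theory and $\delta_{\CE}=\delta_0+\lambda\,\delta_1+\cdots$ for the interacting one. A M{\o}ller map is then a series $K=\id+\lambda\,K_1+\cdots$ with $\delta_{\CE}\,K=K\,\delta_0$. Benini, Grant-Stuart, Musante and Schenkel \cite{BGMS} discovered that no such series exists if the binary bracket $\ell_2$ of the theory is non-zero on the stabilizer of the background. They proved this for finite-dimensional systems \cite[Theorem 4.6]{BGMS} and for field theories whose linear complex admits a continuous deformation retract onto a complex with zero differential \cite[Theorem 5.5]{BGMS}.
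\sk

In this paper we give a short proof of this non-existence theorem. Informally, it goes as follows. Let $\varphi$ be the observable which measures one component of the ghost field at one point. It is $\delta_0$-closed for degree reasons, so a M{\o}ller map would give
\begin{flalign}\label{eqn:intro}
\delta_1\varphi \,=\, -\,\delta_0\,(K_1\varphi)\quad.
\end{flalign}
Now insert two ghosts $c_1,c_2$ which stabilize the background, i.e.\ $\dd c_1=\dd c_2=0$. The right-hand side vanishes, whatever $K_1\varphi$ may be, because $\delta_0$ acts by applying $\dd$ to the arguments. The left-hand side is $\pm\,\varphi(\ell_2(c_1,c_2))$. Hence, $\ell_2(c_1,c_2)=0$.
\sk

Our main result (Theorem \ref{theo:main}) is the precise form of this argument. It contains both non-existence theorems of \cite{BGMS} (Corollary \ref{cor:BGMS}), and its hypothesis is easier to check because no deformation retract has to be found. For Chern-Simons and Yang-Mills theories one simply takes two constant ghosts which do not commute (Corollary \ref{cor:gauge}). This works on every spacetime, for instance for Yang-Mills theory on $4$-dimensional Minkowski spacetime. It confirms the expectation in \cite[Remark 5.8]{BGMS} that the Cauchy surface need not be compact.
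\sk

The paper is organized as follows. Section \ref{sec:conventions} fixes notation, and Section \ref{sec:BV} recalls the definitions which are needed to state the theorem. The proof is given in Section \ref{sec:nonexistence}. In Section \ref{sec:gauge} we apply the result to non-Abelian gauge theories.

\paragraph{Comparison to earlier work:}
The setting, the non-existence theorem and its interpretation in terms of stabilizers are all due to \cite{BGMS}, and we know of no proof other than the one given there. (We leave aside the existence theorem of that paper, which is proven by a short explicit formula.) That proof transposes a deformation retract of the fields, lifts it to the completed symmetric algebra, and deforms it with the homological perturbation lemma \cite{Crainic}. It then shows that a M{\o}ller map forces the transferred differential to vanish, and it identifies the leading term of this differential with the transpose of the transferred bracket. For the applications, the deformation retracts are built from the Poincar\'e lemma, the Cauchy problem for wave operators and Hodge theory on a compact Cauchy surface. None of these steps is needed below.
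\sk

The obstruction which we detect is nevertheless the same. Equation \eqref{eqn:intro} comes from the first stage of the obstruction tower in \cite[Proposition 4.3]{BGMS}, and the original proof also ends by inspecting the order $\lambda$ on ghost observables. Our only new observation is that evaluation on two cocycles already annihilates every $\delta_0$-exact observable, so that it is unnecessary to pass to cohomology.
\sk

The underlying mechanism is a familiar one. It is dual to the computation which shows that an $L_\infty$-morphism preserves the bracket on cohomology, see e.g.\ \cite{KraftSchnitzer}. Criteria for an $L_\infty$-algebra to be isomorphic to its underlying complex can be found in \cite{Bandiera,SeolWang}. They concern isomorphisms which respect the (co)algebra structure, which a M{\o}ller map need not do. Testing a first-order deformation for triviality in the cohomology of the free theory is also standard in the BRST approach to consistent interactions \cite{BarnichHenneaux}. We use none of these results in the proof. Finally, like \cite{BGMS}, we consider interactions without a spacetime cutoff. We make no claims about the M{\o}ller maps with cutoff that are used in perturbative algebraic quantum field theory, see \cite{RejznerSchiavina} for this distinction.


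\section{\label{sec:conventions}Notation and conventions}
We work over $\bbK=\bbR$ or $\bbK=\bbC$. Gradings are cohomological, $\vert v\vert$ is the degree of a homogeneous element $v$, and symmetry is understood with Koszul signs. Locally convex spaces are Hausdorff. For a graded locally convex space $V$, we write $V^\prime$ for the strong dual, with components $(V^\prime)^i=(V^{-i})^\prime$. A functional on $V^{-i}$ is extended by zero to the other degrees.
\sk

The symbols $\widehat{\Sym}^n$ and $\widehat{\bigwedge}^n$ denote the symmetric and exterior powers for the completed projective tensor product. Recall that products of $n$ elements span a dense subspace of these spaces, and that continuous (anti)symmetric $n$-linear forms extend uniquely to continuous functionals on them. In particular, any homogeneous $x,y\in V$ define a continuous functional $a\mapsto a(x,y)$ on $\widehat{\Sym}^2\,V^\prime$ by
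\begin{flalign}\label{eqn:evaluation}
(\varphi\,\psi)(x,y)\,:=\,\psi(x)\,\varphi(y)+(-1)^{\vert\varphi\vert\,\vert\psi\vert}\,\varphi(x)\,\psi(y)\quad,
\end{flalign}
for homogeneous $\varphi,\psi\in V^\prime$. Indeed, the right-hand side is graded symmetric and jointly continuous in $\varphi$ and $\psi$.


\section{\label{sec:BV}BV observables and M{\o}ller maps}
The definitions in this section are those of \cite{BGMS}.
\sk

A \emph{field theory $L_\infty[1]$-algebra} $(\FFF,\ell)$ consists of a bounded cochain complex $(\FFF,\dd)$ and continuous graded symmetric $n$-linear brackets $\ell_n$ on $\FFF$ of degree $1$, for $n\geq 1$, which satisfy $\ell_1=\dd$ and the homotopy Jacobi identities. Each $\FFF^i=\Gamma^\infty(M,E^i)$ is the Fr\'echet space of smooth sections of a vector bundle $E^i$ over a manifold $M$, and $\dd$ is a differential operator. Elements of $\FFF^{-1}$ are called ghosts. Taking $M$ to be a point gives precisely the finite-dimensional systems, so these need no separate treatment.

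\begin{ex}\label{ex:gauge}
Let $\g\neq 0$ be a semi-simple Lie algebra. Around the trivial background, Chern-Simons theory on a $3$-manifold $M$ has the complex
\begin{flalign}
\Omega^0(M,\g)\xrightarrow{~\dd_{\dR}~}\Omega^1(M,\g)\xrightarrow{~\dd_{\dR}~}\Omega^2(M,\g)\xrightarrow{~\dd_{\dR}~}\Omega^3(M,\g)\quad,
\end{flalign}
and its only higher bracket is $\ell_2(x,y)=(-1)^{\vert x\vert}\,[x,y]$. Yang-Mills theory on an oriented Lorentzian $m$-manifold $M$ has the complex
\begin{flalign}
\Omega^0(M,\g)\xrightarrow{~\dd_{\dR}~}\Omega^1(M,\g)\xrightarrow{~\dd_{\dR}\ast\dd_{\dR}~}\Omega^{m-1}(M,\g)\xrightarrow{~\dd_{\dR}~}\Omega^m(M,\g)\quad,
\end{flalign}
with brackets $\ell_2$ and $\ell_3$ that are listed in \cite{JRSW}. Both complexes lie in degrees $-1,0,1,2$, and in both theories the bracket of two ghosts is $\ell_2(c_1,c_2)=-[c_1,c_2]$.
\end{ex}

The polynomial observables of $(\FFF,\ell)$ form the graded commutative algebra
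\begin{flalign}
\OO\,:=\,\bigoplus_{n\geq 0}\OO_n\quad,\qquad \OO_n\,:=\,\widehat{\Sym}^n\,\FFF^\prime\quad,
\end{flalign}
and we call $n$ the weight. For $a\in\OO$, we denote by $a(x,y)$ the value \eqref{eqn:evaluation} of its weight $2$ component. By the kernel theorem \cite[Theorem 21.5.9]{Jarchow}, evaluation identifies $\OO_n$ with the space of continuous graded symmetric $n$-linear forms on $\FFF$. (This is needed only to define the interacting differential.) Hence, $\ell_{n+1}$ has a transpose $\FFF^\prime\to\OO_{n+1}$, and $\delta_n$ is defined as its extension to a continuous derivation of $\OO$ of degree $1$. The \emph{free observables} are the complex $(\OO[[\lambda]],\delta_0)$, and the \emph{interacting observables} are the Chevalley-Eilenberg complex $(\OO[[\lambda]],\delta_{\CE})$ with
\begin{flalign}
\delta_{\CE}\,:=\,\sum_{n\geq 0}\lambda^n\,\delta_n\quad.
\end{flalign}
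By construction, $\delta_0$ preserves the weight, and a linear observable $\varphi\in\OO_1=\FFF^\prime$ satisfies
\begin{flalign}\label{eqn:transposes}
(\delta_0\varphi)(x)\,=\,\pm\,\varphi(\dd x)\quad,\qquad
(\delta_1\varphi)(x,y)\,=\,\pm\,\varphi\big(\ell_2(x,y)\big)\quad.
\end{flalign}
Other conventions for signs and symmetry factors multiply the right-hand sides by non-zero constants, which does not affect anything below.

\begin{defi}\label{def:Moeller}
A \emph{M{\o}ller map} for $(\FFF,\ell)$ is a series $K=\sum_{n\geq 0}\lambda^n\,K_n$ of degree-preserving linear maps $K_n:\OO\to\OO$ such that $K_0=\id$ and $\delta_{\CE}\,K=K\,\delta_0$.
\end{defi}

We do not ask that $K$ is continuous or multiplicative. The non-existence results below therefore also exclude the continuous M{\o}ller maps and the algebra M{\o}ller maps of \cite{BGMS}.


\section{\label{sec:nonexistence}Non-existence of M{\o}ller maps}
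We begin by checking that exact observables vanish on pairs of cocycles.

\begin{lem}\label{lem:exact}
Let $x,y\in\FFF$ be homogeneous with $\dd x=\dd y=0$. Then $(\delta_0 a)(x,y)=0$ for all $a\in\OO$.
\end{lem}
\begin{proof}
Since $\delta_0$ preserves the weight, we may assume that $a\in\OO_2$. By linearity and continuity, we may further assume that $a=\varphi\,\psi$ with $\varphi,\psi\in\FFF^\prime$ homogeneous. Then $\delta_0 a=(\delta_0\varphi)\,\psi\pm\varphi\,(\delta_0\psi)$. By \eqref{eqn:transposes}, both $\delta_0\varphi$ and $\delta_0\psi$ vanish on $x$ and on $y$, so each term obtained from \eqref{eqn:evaluation} is zero.
\end{proof}

\begin{theo}\label{theo:main}
Let $(\FFF,\ell)$ be a field theory $L_\infty[1]$-algebra which is concentrated in degrees $\geq -1$. If there are ghosts $c_1,c_2\in\FFF^{-1}$ with
\begin{flalign}
\dd c_1\,=\,\dd c_2\,=\,0\quad,\qquad \ell_2(c_1,c_2)\,\neq\,0\quad,
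\end{flalign}
then $(\FFF,\ell)$ admits no M{\o}ller map.
\end{theo}
\begin{proof}
The section $\ell_2(c_1,c_2)\in\FFF^{-1}$ has a non-zero component at some point of $M$. Let $\varphi\in(\FFF^{-1})^\prime$ be the functional which evaluates this component at this point, so that $\varphi(\ell_2(c_1,c_2))\neq 0$. We have $\delta_0\varphi\in(\FFF^{-2})^\prime=0$. A M{\o}ller map $K$ would therefore satisfy $\delta_{\CE}\,K\varphi=K\,\delta_0\varphi=0$, and the coefficient of $\lambda$ in this equation reads
\begin{flalign}\label{eqn:firstorder}
\delta_1\varphi+\delta_0\,(K_1\varphi)\,=\,0\quad.
\end{flalign}
Evaluate \eqref{eqn:firstorder} on $(c_1,c_2)$. The first term gives $\pm\,\varphi(\ell_2(c_1,c_2))\neq 0$ by \eqref{eqn:transposes}, and the second gives $0$ by Lemma \ref{lem:exact}. This is a contradiction.
\end{proof}

The two non-existence theorems of \cite{BGMS} are special cases.

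\begin{cor}[{\cite[Theorems 4.6 and 5.5]{BGMS}}]\label{cor:BGMS}
Let $(\FFF,\ell)$ be a field theory $L_\infty[1]$-algebra which is concentrated in degrees $\{-1,0,\dots,N\}$. It admits no M{\o}ller map in each of the following cases:
\begin{itemize}
\item[(a)] $\FFF$ is finite-dimensional and the restriction $\bigwedge^2\HH^{-1}\FFF\to\HH^{-1}\FFF$ of $\ell_2$ to the degree $-1$ cohomology is non-zero.
\item[(b)] There is a continuous deformation retract of $\FFF$ onto a complex $H$ of complete locally convex spaces with zero differential, with inclusion $k:H\to\FFF$ and projection $q:\FFF\to H$, and the transferred bracket $q\,\ell_2\,(k\wedge k):\widehat{\bigwedge}^2 H^{-1}\to H^{-1}$ is non-zero.
\end{itemize}
\end{cor}
\begin{proof}
In case (a) we have $\HH^{-1}\FFF=\ker(\dd:\FFF^{-1}\to\FFF^0)$, so the hypothesis is that of Theorem \ref{theo:main}. In case (b) the transferred bracket is continuous and non-zero, hence it is non-zero on some product $u_1\wedge u_2$ with $u_1,u_2\in H^{-1}$. The ghosts $c_i:=k\,u_i$ are closed because $k$ is a cochain map, and $q\,\ell_2(c_1,c_2)\neq 0$. Thus Theorem \ref{theo:main} applies.
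\end{proof}

\begin{rem}\label{rem:torsion}
The proof in \cite{BGMS} shows more, namely that the free and the interacting observables are not quasi-isomorphic. The same evaluation gives this too. With $\varphi$ as in the proof of Theorem \ref{theo:main}, we can write $\delta_{\CE}\,\varphi=\lambda\,\omega$ with $\omega=\delta_1\varphi+\lambda\,\delta_2\varphi+\cdots$. Then $\omega$ is $\delta_{\CE}$-closed and its class is annihilated by $\lambda$. This class is non-zero, since otherwise the constant term $\delta_1\varphi$ would be $\delta_0$-exact, contradicting Lemma \ref{lem:exact}. On the other hand, $\lambda$ acts injectively on the free cohomology $\HH^\bullet(\OO,\delta_0)[[\lambda]]$. So the two cohomologies are not isomorphic as $\bbK[[\lambda]]$-modules.
\end{rem}

\begin{rem}\label{rem:degrees}
The bound on the degrees of $\FFF$ served only to ensure that $\delta_0\varphi=0$. For an arbitrary $(\FFF,\ell)$, suppose that $x,y\in\FFF$ are homogeneous cocycles and that $\varphi\in\FFF^\prime$ is homogeneous with $\varphi\circ\dd=0$ and $\varphi(\ell_2(x,y))\neq 0$. The same argument shows that $\varphi$ is not the constant term of any $\delta_{\CE}$-closed series. In particular, there is no M{\o}ller map.
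\end{rem}


\section{\label{sec:gauge}M{\o}ller maps for non-Abelian gauge theories}
We now return to the theories of Example \ref{ex:gauge}.

\begin{cor}\label{cor:gauge}
Around the trivial background, non-Abelian Chern-Simons theory on any non-empty $3$-manifold and non-Abelian Yang-Mills theory on any non-empty oriented Lorentzian manifold admit no M{\o}ller map.
\end{cor}
\begin{proof}
Choose $t_1,t_2\in\g$ with $[t_1,t_2]\neq 0$ and regard them as constant functions $c_1,c_2\in\Omega^0(M,\g)$. Then $\dd_{\dR}c_1=\dd_{\dR}c_2=0$ and $\ell_2(c_1,c_2)=-[t_1,t_2]\neq 0$, so Theorem \ref{theo:main} applies.
\end{proof}

This includes \cite[Examples 5.6 and 5.7]{BGMS}, where the (Cauchy) surface is compact, as well as the cases $M=\bbR^3$ for Chern-Simons theory and $M=\bbR^2$ for Yang-Mills theory from \cite[Remark 5.8]{BGMS}.

\begin{rem}
When these theories are expanded around a non-trivial solution $A$, the differential on ghosts becomes $\dd_A=\dd_{\dR}+[A,\,\cdot\,]$, while the bracket of two ghosts stays the same. Theorem \ref{theo:main} thus excludes a M{\o}ller map whenever the Lie algebra $\{c\in\Omega^0(M,\g):\dd_A c=0\}$ is non-Abelian. It makes no statement if this Lie algebra is Abelian.
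\end{rem}

\begin{ex}
The method also detects obstructions in degree $0$. Consider Chern-Simons theory on $M=\bbR^2\times\mathbb{S}^1$ around the trivial background. For $0\neq\xi\in\g^\ast$, define
\begin{flalign}
\varphi(A)\,:=\,\int_{\{0\}\times\mathbb{S}^1}\xi(A)\quad,\qquad A\in\FFF^0=\Omega^1(M,\g)\quad.
\end{flalign}
Stokes' theorem gives $\varphi\circ\dd=0$. Since $[\g,\g]=\g$, there are $t_1,t_2\in\g$ with $\xi([t_1,t_2])\neq 0$. The constant ghost $x=t_1$ and the $1$-form $y=\dd\theta\otimes t_2$, with $\theta$ the angle on $\mathbb{S}^1$, are cocycles which satisfy $\varphi(\ell_2(x,y))=-2\pi\,\xi([t_1,t_2])\neq 0$. By Remark \ref{rem:degrees}, the free gauge-invariant observable $\varphi$ cannot be deformed into an interacting one. This agrees with the computation of the full degree $0$ cohomology in \cite[Remark 5.9]{BGMS}.
\end{ex}


\end{document}
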